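\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\dif}{\mathrm{d}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bj}{\bar{\jmath}}
\newcommand{\bU}{\overline{U}}
\newcommand{\bM}{\overline{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}
\title[Transonic shocks with large gravity]{Transonic Shocks for 2-D Steady Euler Flows with Large Gravity: a Proof by the Height of the Streamlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short existence proof for transonic shocks in two-dimensional steady flows of a polytropic gas through an almost flat nozzle, with a vertical gravity of arbitrary size and a prescribed exit pressure. This is the problem studied by Fang, Gao, Xiang and Zhao. Our unknown is the height of the streamlines. The exit condition becomes a first-order ordinary differential equation with two end conditions, which determines the shock position, and the subsonic flow solves a single Dirichlet problem. One application of Schauder's theorem in unweighted H\"older spaces gives the solution, under a weaker restriction on the nozzle length. We also show that their equation for the shock position must be corrected when the exit pressure is a function of the height. Our theorem covers both this problem and the one to which their equation belongs.
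\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the existence and the position of a transonic shock in an almost flat nozzle under a gravity $g>0$ that need not be small. The flow obeys
\begin{equation}\label{Euler}
\dv(\rho\mathbf u)=0,\qquad \dv(\rho\mathbf u\otimes\mathbf u)+\nabla p=(0,-\rho g),\qquad \dv(\rho H\mathbf u)=-\rho gv .
\end{equation}
Here $\mathbf u=(u,v)=q(\cos\theta,\sin\theta)$ is the velocity, $\rho$ the density, $p$ the pressure and $S$ the entropy. The gas is polytropic with exponent $\gamma>1$:
\[
p=e^{S/c_v}\rho^\gamma,\qquad i=\frac{\gamma p}{(\gamma-1)\rho},\qquad H=\frac{q^2}2+i,\qquad c^2=\frac{\gamma p}{\rho},\qquad M=\frac qc .
\]

Fang, Gao, Xiang and Zhao \cite{FGXZ} found normal shocks in a flat nozzle whose states depend only on the height. Such a shock can stand anywhere. Their main result \cite[Theorem 2.2]{FGXZ} says that a suitable perturbation of the data selects a position and produces a shock near it. Its proof uses a first-order system for $(p,\theta)$ with a nonlocal term, which is split into an auxiliary Neumann problem and a Dirichlet problem treated by barriers. It then builds a linear approximation of the subsonic flow and runs a contraction around it in weighted spaces, solving a nonlinear solvability condition at each step.

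We take the height $Y$ of the streamlines as the unknown instead. This has three effects.
\begin{enumerate}
\item The quantity $H+gY$ is constant on each streamline, even across the shock. So gravity produces no nonlocal term, and one scalar equation remains.
\item The supersonic flow, continued through the whole nozzle, supplies the values of $Y$ on the front and on the walls.
\item The pressure condition is, up to quadratic terms, a first-order ordinary differential equation for $Y$ along the exit. Both end values of $Y$ are known, and the surplus condition locates the shock.
\end{enumerate}
The iteration therefore needs only a Dirichlet problem, which is always solvable, and it takes place in $C^{1,\alpha}$. The weighted estimates follow afterwards from local regularity. No auxiliary problem, barrier, subsonic approximation or contraction estimate is used.

The statement of \cite[Theorem 2.2]{FGXZ} cannot be kept verbatim. It prescribes the background pressure at the exit as a function of the height, whereas the proof prescribes it as a function of the streamline \cite[Definition 3.1]{FGXZ}; the entrance data are handled in the same way. Under gravity the two conditions differ at first order and select different shock positions (Proposition \ref{necessary}). We prove the theorem for both problems at once. For the problem as posed we obtain the correct position equation. For the other one we recover the equation of \cite{FGXZ}, apart from the slips listed in Section \ref{comparison}. All references to \cite{FGXZ} are to the arXiv version.

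The pressure condition goes back to Courant and Friedrichs \cite{CF}; for diverging nozzles see \cite{LXY}. The idea of locating the shock in an almost flat nozzle by a linearized solvability condition is due to Fang and Xin \cite{FX}, and we keep it. Their scheme has been extended to small gravity \cite{FG}, swirl \cite{FGXZ2}, rotation \cite{Z} and small forces in three dimensions \cite{WY}. Lagrangian coordinates and the system for $(p,\theta)$ are used as in \cite{Ch,LXY,FX}. The reduction of the Euler system to one equation for the streamline height is that of Chen, Chen and Feldman \cite{CCF1,CCF2}, and in the theory of water waves it goes back to Dubreil-Jacotin \cite{DJ}. What we add is its use in the presence of gravity and the treatment of the exit in (3).

Section 2 states the problem and the theorem. Section 3 rewrites the problem in terms of the height. Section 4 contains two linear lemmas. Section 5 proves the theorem and compares it with the statement in \cite{FGXZ}.

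\section{Free boundary problem and main theorem}
\subsection{Transonic shock solution}
The nozzle is $\mathcal D=\{0<x<L,\ 0<y<\varphi_w(x)\}$, with $\varphi_w(0)=1$. A state is written $U=(p,\theta,q,S)$, and $[\,\cdot\,]$ denotes a jump.

\begin{defn}\label{def}
A \emph{transonic shock solution} consists of a $C^1$ front $x=\varphi_s(y)$ joining the walls, a supersonic solution $U_-$ of \eqref{Euler} in the part $\mathcal D_-$ to its left, and a subsonic solution $U_+$ in the part $\mathcal D_+$ to its right. Both are $C^1$ in the interior, continuous up to the boundary and tangent to the walls. On the front,
\begin{equation}\label{RH}
[\rho u]=\varphi_s'[\rho v],\quad [\rho u^2+p]=\varphi_s'[\rho uv],\quad [\rho uv]=\varphi_s'[\rho v^2+p],\quad [H]=0 .
\end{equation}
\end{defn}

\subsection{Special normal transonic shock solutions}
The background is any pair $\bU_\pm=(\bar p_\pm,0,\bar q_\pm,\bar S_\pm)\in C^3([0,1])$ such that
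\[
\bar p_\pm'=-g\bar\rho_\pm,\qquad \bM_->1,
\]
and $\bU_+(y)$ is the state behind a normal shock with upstream state $\bU_-(y)$. These are the special solutions of \cite{FGXZ}; we use only their defining properties. In particular $\bM_+<1$, $\bj:=\bar\rho_-\bar q_-=\bar\rho_+\bar q_+$, and
\[
\bar p_+=\Pi(\bU_-)>\bar p_-,\qquad\text{where}\quad \Pi(U):=\frac{2\rho q^2-(\gamma-1)p}{\gamma+1}.
\]
We put
\[
\beta=\frac{1-M^2}{\rho q^2},\qquad \beta_\pm=\beta(\bU_\pm),\qquad k_\pm=\frac{g}{\bar q_\pm^2}.
\]

\subsection{Main theorem}
Fix $\alpha\in(0,1)$. For small $\sigma>0$ let
\[
\varphi_w(x)=1+\int_0^x\tan(\sigma\Theta(t))\,\dif t,\qquad U^0=\bU_-+(\sigma p_{en},0,0,0),
\]
and let $\rho^0$ be the density of $U^0$. Label the streamlines by $z\in[0,1]$, the streamline $z$ entering at the height $Y^0(z)$. We prescribe
\begin{equation}\label{data}
U_-=U^0(z)\ \text{ at }x=0,\qquad p_+=\bar p_+\big(z+\eps(y-z)\big)+\sigma p_{ex}(y)\ \text{ at }x=L,
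\end{equation}
in one of the following two cases.
\begin{itemize}
\item[(E)] $\eps=1$ and $Y^0(z)=z$. The data are functions of the height. This is the problem posed in \cite[Section 2]{FGXZ}.
\item[(L)] $\eps=0$ and $Y^0(z)=\kappa\int_0^z\bar\rho_-/\rho^0$, where the constant $\kappa$ makes $Y^0(1)=1$. The background is attached to the streamlines, as in \cite[Sections 3--5]{FGXZ}.
\end{itemize}
The functions $\bU_\pm$ and $p_{ex}$ are extended slightly beyond $y=1$ with the same regularity. The mass flux between the streamlines $z$ and $z+\dif z$ is $j(z)\,\dif z$, where
\[
j=\rho^0\bar q_-(Y^0)'=:\bj\,(1+\sigma\nu).
\]
Thus $1+\sigma\nu$ equals $\rho^0/\bar\rho_-$ in case (E) and $\kappa$ in case (L). The data may depend on $\sigma$, and we assume
\begin{equation}\label{assume}
\begin{gathered}
\|(p_{en},p_{ex},\Theta)\|_{C^{2,\alpha}}\le N,\qquad \Theta(0)=\Theta'(0)=\Theta''(0)=0,\\
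p_{en}'+g\bar\rho_-\nu=0\quad\text{at }z=0,1 .
\end{gathered}
\end{equation}
The last condition is hydrostatic balance at the entrance corners. In case (E) these are the regularity and compatibility assumptions of \cite{FGXZ}.

The shock position is read from the linearized supersonic flow $\dot U=(\dot p,\dot\theta,\dot q,0)$. It is defined on $[0,L]\times[0,1]$ by
\begin{equation}\label{lin}
\begin{gathered}
\beta_-\dot p_x=\dot\theta_z-k_-\dot\theta,\qquad \bj\,\dot q_x+\dot p_x+g\bar\rho_-\dot\theta=0,\\
\bar\rho_-\bar q_-^2\dot\theta_x+\dot p_z-k_-\bj\,\dot q=-g\bar\rho_-\nu,\\
\dot U(0,z)=(p_{en},0,0,0),\qquad \dot\theta(x,0)=0,\qquad \dot\theta(x,1)=\Theta(x).
\end{gathered}
\end{equation}
Let $A(z)=\exp\big(-\int_0^z(k_+-\eps g\bar\rho_+\beta_+)\big)$ and
\begin{equation}\label{J}
J(x)=A(1)\int_x^L\Theta+\int_0^1A\beta_+\Big(\nabla\Pi(\bU_-)\cdot\dot U(x,z)+\eps g\bar\rho_+\int_0^x\dot\theta(t,z)\,\dif t-p_{ex}\Big)\dif z .
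\end{equation}

Given $\K_0\in(0,L)$, let $\Omega=(\K_0,L)\times(0,1)$. Let $Q$ be the set of its corners and $W$ the union of its horizontal sides. The flow behind a front $x=\psi(z)$ is regarded as a function of $(s,z)\in\Omega$ through
\begin{equation}\label{X}
x=X(s,z):=s+\frac{L-s}{L-\K_0}\big(\psi(z)-\K_0\big).
\end{equation}
We write $\|\cdot\|_\alpha$ and $\|\cdot\|_{n,\alpha}$ for the usual H\"older norms. If $d_{\mathbf x}$ is the distance from $\mathbf x$ to a set $\Gamma$, then
\[
\|f\|_{1,\alpha}^{(-\alpha;\Gamma)}=\|f\|_\alpha+\sup_{\mathbf x}d_{\mathbf x}^{1-\alpha}|\nabla f(\mathbf x)|+\sup_{\mathbf x\ne\mathbf y}\min(d_{\mathbf x},d_{\mathbf y})\frac{|\nabla f(\mathbf x)-\nabla f(\mathbf y)|}{|\mathbf x-\mathbf y|^\alpha}.
\]

\begin{thm}\label{main}
In case \textup{(E)} or \textup{(L)}, assume \eqref{assume}. Suppose that, for some $c_0>0$,
\begin{gather}
J(\K_0)=0,\qquad |J'(\K_0)|\ge c_0,\qquad c_0\le\K_0\le L-c_0,\label{zero}\\
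g(L-\K_0)\le\pi\min\bar q_+^2 .\label{length}
\end{gather}
There are $\sigma_0,C>0$, depending only on the background, $L$, $\alpha$, $N$ and $c_0$, with the following property. If $0<\sigma\le\sigma_0$, there is a transonic shock solution satisfying \eqref{data}, with front $x=\psi(z)$, such that
\begin{gather}
\|U_--\bU_-(z)\|_{C^{2,\alpha}(\mathcal D_-)}\le C\sigma,\label{est-}\\
\begin{aligned}
&\|(p_+-\bar p_+,\theta_+)\|_{1,\alpha}^{(-\alpha;Q)}+\|(q_+-\bar q_+,S_+-\bar S_+)\|_{1,\alpha}^{(-\alpha;W)}\\
&\qquad+\|\psi'\|_{1,\alpha}^{(-\alpha;\{0,1\})}+|\psi(1)-\K_0|\le C\sigma .
\end{aligned}\label{est+}
\end{gather}
\end{thm}

\begin{rem}[Hypotheses]
The inequalities used in \cite{FGXZ} to find $\K_0$ are a sufficient condition for \eqref{zero}; see Lemma \ref{position} and Section \ref{comparison}. The dependence of the constants on $N$ and $c_0$ is implicit there.

Condition \eqref{length} is weaker than the length restriction of \cite{FGXZ}. Indeed, $(\ln\bar p_\pm)'=-\gamma g/\bar c_\pm^2$ and $\bar c_+>\bar c_-$, so $\bar p_+/\bar p_-$ increases with the height. Hence $r=\bar q_+/\bar q_-$ decreases, and $\bar q_+\ge\wp_1:=r(1)\min\bar q_-$. One of the two bounds assumed in \cite{FGXZ} is $gL\le\sqrt{\alpha(1-\alpha)/2}\;\wp_1^2$.
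\end{rem}

\begin{rem}[Estimates]\label{coords}
The coordinate of \cite{FGXZ} is $\eta=(\overline m/m)\int_0^zj$, where $m=\int_0^1j$ and $\overline m=\int_0^1\bj$, and \eqref{X} is the map used there to fix the front. Passing from $z$ to $\eta$ changes the norms by bounded factors. In \eqref{est+} one may evaluate $\bU_+$ at $z$, at $y$, or at the background height of the streamline $\eta$. These arguments differ by at most $C\sigma$ in $C^{1,\alpha}$, and $\bU_+\in C^3$.

In \eqref{est-} the flow is compared with the background along streamlines, as in the proof in \cite{FGXZ}. Comparison at equal heights adds the term $\bU_-(y)-\bU_-(z)$, which costs one derivative of the background. That form of \eqref{est-} holds in $C^2$, and in $C^{2,\alpha}$ if $\bU_-\in C^{3,\alpha}$. The extra term belongs to the solution itself, since $S_-=\bar S_-(z)$.
\end{rem}

From now on $C$ has the dependence stated in the theorem. The symbol $O(\delta)$ denotes a function whose \emph{$C^\alpha$ norm} is at most $C\delta$. Since $C^\alpha$ is an algebra, Taylor's formula for smooth functions holds in this notation.

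\section{Reformulation of the free boundary problem}
\subsection{The height of the streamlines and the supersonic flow}
A flow with $u>0$ is described by its state $U(x,z)$ and the height $Y(x,z)$ of the streamline $z$. Put $\omega=1/(\rho u)$. Conservation of mass means that $j\,\dif z=\rho u\,\dif y-\rho v\,\dif x$, and \eqref{Euler} becomes
\begin{gather}
Y_x=\tan\theta,\qquad Y_z=j\omega,\qquad S_x=0,\qquad (H+gY)_x=0,\label{L1}\\
(jv)_x+p_z+gj/u=0 .\label{L2}
\end{gather}
The last two equations in \eqref{L1} are the entropy and energy laws, and \eqref{L2} is the vertical momentum balance. Nothing is lost, because those two laws imply the momentum balance in the direction of $\mathbf u$.

Given $S_x=0$, we can use the energy law to remove $q_x$ from \eqref{L2} and from the integrability condition $j\omega_x=(\tan\theta)_z$. This gives the equivalent system
\begin{equation}\label{first}
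\begin{gathered}
\begin{pmatrix}p\\ \theta\end{pmatrix}_{\!z}=\frac{j}{\rho q}\left\{\begin{pmatrix}\sin\theta&-\rho q^2\cos\theta\\ \beta\cos\theta&\sin\theta\end{pmatrix}\begin{pmatrix}p\\ \theta\end{pmatrix}_{\!x}+g\begin{pmatrix}-\rho\cos\theta\\ q^{-2}\sin\theta\end{pmatrix}\right\},\\
qq_x+p_x/\rho+g\tan\theta=0 .
\end{gathered}
\end{equation}

As in \cite{FX,FGXZ}, the supersonic flow comes from the classical theory of characteristics (see \cite{LY}). We use it in the following form.

\smallskip
\noindent\textbf{(H)} Consider $V_x+\mathsf AV_z=\mathsf b$ for $V\in\mathbb R^3$ on $[0,L]\times[0,1]$, where $\mathsf A$ and $\mathsf b$ are smooth functions of $V$ and of given $C^{2,\alpha}$ functions of $z$. Assume that near $V=0$ one speed is positive, one is negative and one is identically zero. Assume that one component, prescribed on $z=0,1$, determines the incoming characteristic variable. If the data and $\mathsf b|_{V=0}$ have small $C^{2,\alpha}$ norm $\delta$ and are compatible to order two at the corners, there is a solution with $\|V\|_{2,\alpha}\le C\delta$. It is unique among $C^1$ solutions in any domain of determinacy. For a linear system no smallness is needed, and the maximum of a solution is bounded by a constant times those of its data and source.

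\begin{lem}\label{super}
For small $\sigma$, the entrance and wall conditions determine a supersonic solution $(U_-,Y_-)$ of \eqref{L1}--\eqref{L2} on all of $[0,L]\times[0,1]$. With $w_-=Y_--z$,
\[
\|(U_--\bU_-,w_-)\|_{2,\alpha}\le C\sigma,\qquad\|\dot U\|_{2,\alpha}\le C,\qquad\sup|U_--\bU_--\sigma\dot U|\le C\sigma^2 .
\]
\end{lem}
\begin{proof}
Take $S=\bar S_-(z)$ and apply (H) to \eqref{first} with $V=(p-\bar p_-,\theta,q-\bar q_-)$. The matrix in \eqref{first} has the eigenvalues $\sin\theta\pm\cos\theta\sqrt{M^2-1}$, of opposite signs. Its left eigenvectors have nonzero $p$-components, so $\theta$ may be prescribed on the walls. The data and the source at $V=0$ have size $C\sigma$.

At $x=0$ we have $\theta=0$, so \eqref{first} gives
\[
p_x=q_x=0,\qquad j\bar q_-\theta_x=-\sigma(p_{en}'+g\bar\rho_-\nu).
\]
Differentiating the first row in $x$ then gives $\theta_{xx}=0$ there. Thus \eqref{assume} is compatibility to order two. The same computation applies to \eqref{lin}, which is the linearization of \eqref{first}. The difference $U_--\bU_--\sigma\dot U$ solves the linearized system with zero data and a source bounded by $C\sigma^2$. Finally, set $Y_-=Y^0+\int_0^x\tan\theta_-$.
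\end{proof}

Note that $w_-(x,0)=0$ and $w_-(x,1)=\varphi_w(x)-1$. We write $B(z)=H_-+gY_-$.

\subsection{The state behind the shock front}
On a front $x=\psi(z)$ put $\lambda=\psi'/j$ and $\mu=\omega+\lambda\tan\theta$. Along the front $\dif Y=j\mu\,\dif z$, so $\varphi_s'=\lambda/\mu$. Also $\rho(\mu u-\lambda v)=1$ on both sides. Hence \eqref{RH} becomes
\begin{equation}\label{LRH}
[\mu]=[u+\mu p]=[v-\lambda p]=[H]=0 .
\end{equation}

\begin{lem}\label{algebra}
\textup{(a)} The quantities $(\theta,\omega,H,S)$ are smooth coordinates on the set of subsonic states with $u>0$. At $\bU_+$, variations with $\dif S=0$ satisfy
\begin{equation}\label{diff}
\beta_+\,\dif p=\bj\,\dif\omega+\dif H/\bar q_+^2,\qquad \bar q_+\,\dif q=\dif H-\dif p/\bar\rho_+ .
\end{equation}
\textup{(b)} For $(U_-,\theta)$ near $(\bU_-(z),0)$, system \eqref{LRH} has exactly one solution $(U_+,\lambda)$ near $(\bU_+(z),0)$ with $\theta_+=\theta$. It is given by smooth functions
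\[
U_+=\mathcal R(U_-,\theta),\qquad\lambda=\Lambda(U_-,\theta).
\]
The components $p_+,q_+,S_+$ are even in the pair $(\theta_-,\theta)$. For $\theta_-=\theta=0$ the solution is the normal shock, with $\lambda=0$.
\end{lem}
\begin{proof}
(a) Fix $\theta,\omega,S$. Then $H=\frac12(\rho\omega\cos\theta)^{-2}+i(\rho,S)$ has $\rho$-derivative $(c^2-q^2)/\rho$. This is positive on the interval of subsonic densities. Formulas \eqref{diff} follow from $\dif H=q\,\dif q+\dif p/\rho$ and $\bj\,\dif\omega=-\dif p/(\rho c^2)-\dif q/q$.

(b) Linearize \eqref{LRH} at the background with $U_-$ and $\theta$ fixed. The third equation gives $\dif\lambda=0$, because $[\bar p]>0$. The others then give $\dif\omega=0$, $q\,\dif q+\dif p/\rho=0$ and $\dif H=0$. Thus $\dif S=0$, and $\dif U_+=0$ by (a). So the implicit function theorem applies, uniformly in $z$. Evenness follows from uniqueness, since \eqref{LRH} is unchanged when $\theta_\pm$ and $\lambda$ change sign.
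\end{proof}

\subsection{Reformulated problem in the subsonic domain}
The unknowns are the front $\psi\in C^{1,\alpha}([0,1])$ and the displacement $w=Y-z\in C^{1,\alpha}(\overline\Omega)$. Write
\[
h=w(L,\cdot),\qquad\K=\psi(1),\qquad\delta=\sigma+\|w\|_{1,\alpha}+\|\psi'\|_\alpha,\qquad\tau=|\K-\K_0| .
\]
We call $(w,\psi)$ \emph{admissible} if $h(0)=0$, $h(1)=\varphi_w(L)-1$, and $\delta,\tau$ are small. Such a pair defines a subsonic state $U$ on $\overline\Omega$, by Lemma \ref{algebra}(a) and
\begin{equation}\label{state}
\begin{gathered}
\tan\theta=w_s/X_s,\qquad j\omega=1+w_z-X_z\tan\theta,\qquad H=B-g(z+w),\\
S=S^\sharp(z),\qquad\text{where}\quad U^\sharp(z):=\mathcal R\big(U_-(\psi(z),z),\theta(\K_0,z)\big).
\end{gathered}
\end{equation}
In the variables $(x,z)$, equations \eqref{L1} then hold by construction. Put
\[
F_1=jv,\qquad F_2=p-\bar p_+,\qquad F_0=g(j/u-\bar\rho_+),\qquad p^L=\bar p_+(z+\eps h)+\sigma p_{ex}(z+h).
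\]
The residuals of the momentum equation and of the exit condition are
\[
\mathcal E=\partial_s(F_1-X_zF_2)+\partial_z(X_sF_2)+X_sF_0,\qquad \mathcal P=A\beta_+\big(p(L,\cdot)-p^L\big).
\]
Indeed, $\mathcal E$ is $X_s$ times the left side of \eqref{L2}, in the sense of distributions.

\begin{lem}\label{reduce}
Suppose that an admissible pair satisfies
\begin{equation}\label{P}
\begin{gathered}
\mathcal E=0,\qquad\mathcal P=0,\qquad w=w_-(X,z)\ \text{ on }W\cup\{s=\K_0\},\\
\psi'=j\Lambda\big(U_-(\psi(z),z),\theta(\K_0,z)\big).
\end{gathered}
\end{equation}
Then $(U,z+w)$ solves \eqref{L1} and, weakly, \eqref{L2}. It also satisfies the wall, exit and jump conditions.
\end{lem}
\begin{proof}
Differentiating $w=w_-(X,z)$ along the walls gives the slip conditions. Differentiating it along the front gives $[\mu]=0$, and the identity itself gives $[H]=0$. The state $U^\sharp$ satisfies these two relations with the same $\lambda$. Hence $U(\K_0,z)$ and $U^\sharp(z)$ have the same $\theta,\omega,H,S$. They coincide by Lemma \ref{algebra}(a), so \eqref{LRH} holds.
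\end{proof}

\section{Linear problems in the subsonic domain}
We use the local Schauder estimate \cite[Theorem 8.32, Corollary 8.36]{GT}.

\smallskip
\noindent\textbf{(S)} Let $f\in H^1$ solve a uniformly elliptic equation
\[
\dv(\mathsf a\nabla f+\mathbf bf+\mathbf F)+\mathbf c\cdot\nabla f+df=0
\]
with $C^\alpha$ coefficients in the unit disc, or in the unit half-disc with $f=0$ on the flat part. Then $\|f\|_{1,\alpha}\le C(\sup|f|+\|\mathbf F\|_\alpha)$, the left side being taken on the concentric set of half the radius.
\smallskip

The linear part of $\mathcal E$ will turn out to be
\[
\mathcal Lw=\bar\rho_+\bar q_+^2\,(w_{ss}+k_+^2w)+(\partial_z+k_+)\frac{w_z-k_+w}{\beta_+}.
\]
Let $C^{-1,\alpha}$ be the space of distributions $G_0+\partial_sG_1+\partial_zG_2$ with $G_n\in C^\alpha(\overline\Omega)$, equipped with the quotient norm.

\begin{lem}\label{dirichlet}
Assume \eqref{length}. Let $G\in C^{-1,\alpha}$, and let $b$ be continuous on $\partial\Omega$ and $C^{1,\alpha}$ on each closed side. Then the problem $\mathcal Lw=G$, $w|_{\partial\Omega}=b$ has a unique solution in $C^{1,\alpha}(\overline\Omega)$, and
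\[
\|w\|_{1,\alpha}\le C(\|G\|_{-1,\alpha}+\|b\|_{1,\alpha}).
\]
\end{lem}
\begin{proof}
\emph{Step 1: the Laplacian in place of $\mathcal L$.} Extend the $G_n$ to compactly supported $C^\alpha$ functions. Their Newtonian potentials are $C^{2,\alpha}$, so we may assume $G=0$. After subtracting a harmonic polynomial in the span of $1,s,z,sz$, we may assume that $b$ vanishes at the corners. By linearity we may then assume that it vanishes on three sides.

The odd periodic extension of $b$ from the fourth side is $C^{1,\alpha}$. Solve the Dirichlet problem in the corresponding strip, with zero data on the opposite line. The bounded solution is $C^{1,\alpha}$ up to the boundary by (S), and by oddness it vanishes on the two remaining sides. Uniqueness is the maximum principle.

\emph{Step 2: the operator $\mathcal L$.} Divide by $\bar\rho_+\bar q_+^2$ and replace $z$ by $\zeta=\int_0^z(1-\bM_+^2)^{1/2}$. These operations preserve the spaces. They turn $\mathcal Lw$ into $\Delta w+\partial_\zeta(a_1w)+a_0w$ with $a_0,a_1\in C^1$, a compact perturbation of $\Delta w$. By the Fredholm alternative it suffices to prove uniqueness.

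If $\mathcal Lw=0$ and $w|_{\partial\Omega}=0$, then
\[
\int_\Omega\bar\rho_+\bar q_+^2(w_s^2-k_+^2w^2)+\int_\Omega\frac{(w_z-k_+w)^2}{\beta_+}=0 .
\]
Since $k_+(L-\K_0)\le\pi$, the first integral is nonnegative by Wirtinger's inequality on horizontal segments. Hence $w_z=k_+w$, and $w=0$.

Finally, rescale $s$ to a fixed interval. The operator, and hence its inverse, depends continuously on $\K_0$, which ranges over a compact set. So $C$ is uniform in $\K_0$.
\end{proof}

The next lemma is needed only for the weighted estimates.

\begin{lem}\label{regular}
Let $f=(f_1,f_2)\in C^\alpha(\overline\Omega)\cap C^1(\Omega)$ solve $f_z=\mathsf Af_s+\mathsf b$, with $f_1=0$ on the vertical sides and $f_2=0$ on the horizontal sides. If $\mathsf A$ is close enough in $C^\alpha$ to
$\overline{\mathsf A}=\left(\begin{smallmatrix}0&-\bar\rho_+\bar q_+^2\\ \beta_+&0\end{smallmatrix}\right)$, then
\[
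\|f\|_{1,\alpha}^{(-\alpha;Q)}\le C(\|f\|_\alpha+\|\mathsf b\|_\alpha).
\]
\end{lem}
\begin{proof}
The system can be solved for either gradient:
\begin{equation}\label{conj}
(\partial_zf_2,-\partial_sf_2)=\mathsf a_1\nabla f_1+\mathbf F_1,\qquad(-\partial_zf_1,\partial_sf_1)=\mathsf a_2\nabla f_2+\mathbf F_2 .
\end{equation}
Here $\|\mathbf F_n\|_\alpha\le C\|\mathsf b\|_\alpha$, and $\mathsf a_1,\mathsf a_2$ are close in $C^\alpha$ to $\diag(\beta_+,1/(\bar\rho_+\bar q_+^2))$ and $\diag(\bar\rho_+\bar q_+^2,1/\beta_+)$. The left sides are divergence free, so $\dv(\mathsf a_n\nabla f_n+\mathbf F_n)=0$.

The function $f_n$ is $H^1$ near any interior point of a side on which it vanishes. To see this, test the equation with $\phi^2(\pm f_n-t)_+$, where $\phi$ is a cutoff and $t>0$. This function has compact support in $\Omega$, and the resulting Caccioppoli bound is uniform as $t\to0$.

Let $\mathbf x\in\Omega$. There is a disc in $\Omega$, or a half-disc in $\Omega$ centred on a side, whose radius $r$ is comparable to the distance from $\mathbf x$ to $Q$ and whose centre is within $r/4$ of $\mathbf x$. On a half-disc, apply (S), rescaled, to the component that vanishes on that side. On a disc, apply it to $f_1-f_1(\mathbf x)$. In both cases the function is bounded by $Cr^\alpha\|f\|_\alpha$. So, on the concentric set of radius $r/2$,
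\[
r^{1-\alpha}\sup|\nabla f_n|+r[\nabla f_n]_{C^\alpha}\le C(\|f\|_\alpha+\|\mathsf b\|_\alpha).
\]
By \eqref{conj} the other component obeys the same bound. H\"older quotients of points more than $r/4$ apart are controlled by the bound on the gradient.
\end{proof}

\section{Nonlinear free boundary problem}
\subsection{Linearization and approximate shock position}
The following lemma is the main step. It does not use $J(\K_0)=0$.

\begin{lem}\label{expand}
Every admissible pair satisfies
\begin{align}
\|\mathcal E-\mathcal Lw\|_{-1,\alpha}&\le C(\sigma+\delta^2+\tau\delta),\label{ea}\\
\|\mathcal P-(Ah)'\|_\alpha&\le C(\sigma+\delta^2),\label{eb}\\
\Big|\int_0^1\mathcal P\,\dif z-\sigma J(\K)\Big|&\le C\delta^2 .\label{ec}
\end{align}
\end{lem}
\begin{proof}
\emph{Step 1: the front.} We have $X_s=1+O(\delta+\tau)$, $X_z=O(\delta)$ and $\theta=O(\delta)$. By Lemma \ref{super},
\[
U_-(\psi(z),z)=U_-(\K,z)+O(\sigma\delta).
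\]
By the evenness in Lemma \ref{algebra}(b), $(p^\sharp,q^\sharp,S^\sharp)$ differs by $O(\delta^2)$ from the state behind a normal shock with upstream values $(p_-,q_-,S_-)(\K,z)$. A normal shock preserves $\rho q$ and $H$. Therefore
\begin{equation}\label{front}
\begin{gathered}
(p^\sharp,\omega^\sharp,H^\sharp)=\big(\Pi(U_-),\omega_-,H_-\big)(\K,\cdot)+O(\delta^2),\\
S^\sharp=\bar S_++O(\sigma+\delta^2).
\end{gathered}
\end{equation}

\emph{Step 2: the interior.} Let $\simeq$ denote equality up to $O(\sigma+\delta^2+\tau\delta)$. By \eqref{state} and \eqref{front},
\[
\theta\simeq w_s,\qquad\bj\,\omega-1\simeq w_z,\qquad H-H(\bU_+)\simeq-gw,\qquad S\simeq\bar S_+ .
\]
Taylor's formula and \eqref{diff} give
\[
F_1\simeq\bar\rho_+\bar q_+^2w_s,\qquad F_2\simeq\frac{w_z-k_+w}{\beta_+},\qquad F_0\simeq k_+F_2+\bar\rho_+\bar q_+^2k_+^2w .
\]
Each $F_n$ is $O(\delta)$, so $X_sF_n\simeq F_n$ and $X_zF_2\simeq0$. This proves \eqref{ea}.

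\emph{Step 3: the exit.} We compare $U(L,z)$ with $U^\sharp(z)$. Both states are $\bU_++O(\delta)$, and they have the same entropy. Put $\hat h=h-w_-(\K,\cdot)$. Since $X_z=0$ at $s=L$, \eqref{state} and \eqref{front} give
\[
j(\omega-\omega^\sharp)=\hat h'+O(\delta^2),\qquad H-H^\sharp=-g\hat h+O(\delta^2)\qquad\text{at }s=L .
\]
By \eqref{diff} and \eqref{front},
\[
\beta_+\big(p(L,\cdot)-\Pi(U_-(\K,\cdot))\big)=\hat h'-k_+\hat h+O(\delta^2).
\]
On the other hand, $p^L=\Pi(\bU_-)-\eps g\bar\rho_+h+\sigma p_{ex}+O(\delta^2)$. Since $A'=-(k_+-\eps g\bar\rho_+\beta_+)A$, we obtain
\begin{equation}\label{key}
\mathcal P=(A\hat h)'+A\beta_+\big\{\Pi(U_-(\K,\cdot))-\Pi(\bU_-)+\eps g\bar\rho_+w_-(\K,\cdot)-\sigma p_{ex}\big\}+O(\delta^2).
\end{equation}
The term in braces is $O(\sigma)$ and $\|\hat h-h\|_{1,\alpha}\le C\sigma$, which gives \eqref{eb}.

Now integrate \eqref{key}. We have $\hat h(0)=0$, $\hat h(1)=\int_\K^L\tan(\sigma\Theta)$ and $\eps w_-(\K,\cdot)=\eps\int_0^\K\tan\theta_-\,\dif x$. Replacing $U_-$ by $\bU_-+\sigma\dot U$ costs at most $C\sigma^2$, by Lemma \ref{super}. In view of \eqref{J}, this is \eqref{ec}.
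\end{proof}

We next give explicit conditions for \eqref{zero}. Since
\[
(\gamma+1)\nabla\Pi(\bU_-)\cdot\dot U=(2\bM_-^2-\gamma+1)\dot p+4\bj\,\dot q,
\]
equations \eqref{lin} give $J'=-A(1)\Theta+\int_0^1(K_2\dot\theta_z-K_1\dot\theta)\,\dif z$, where
\[
K_2=A\frac{\beta_+}{\beta_-}\,\frac{2\bM_-^2-\gamma-3}{\gamma+1},\qquad K_1=k_-K_2+gA\beta_+\Big(\frac{4\bar\rho_-}{\gamma+1}-\eps\bar\rho_+\Big).
\]
Put $K=K_1+K_2'$. An integration by parts gives $J=J_1-J_2$, with
\begin{align*}
J_1(x)&=-\int_0^x\!\!\int_0^1K(z)\dot\theta(t,z)\,\dif z\,\dif t+K_2(1)\int_0^x\Theta+A(1)\int_x^L\Theta,\\
J_2&=\int_0^1A\beta_+\Big(p_{ex}-\frac{2\bM_-^2-\gamma+1}{\gamma+1}\,p_{en}\Big)\dif z .
\end{align*}

\begin{lem}\label{position}
Let $\mathcal I>0$ be an upper bound for $|J_1'''|$, and let
\[
a=\int_0^1\frac{K}{\bar\rho_-\bar q_-^2}\,(p_{en}'+g\bar\rho_-\nu)\,\dif z .
\]
Suppose that $a\ne0$, that $0<L_0<\min\{L,2|a|/\mathcal I\}$, and that
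\[
0<\operatorname{sgn}(a)\big(J_2-J_1(0)\big)<\tfrac16L_0^2\,(3|a|-\mathcal IL_0).
\]
Then $J$ has exactly one zero $\K_0$ in $(0,L_0)$. It satisfies \eqref{zero}, with $c_0$ controlled by the margins in these inequalities.
\end{lem}
\begin{proof}
By \eqref{assume} and \eqref{lin}, $J'(0)=0$ and $J''(0)=a$. So $\operatorname{sgn}(a)J'(x)\ge x(|a|-\mathcal Ix/2)>0$ on $(0,L_0]$. Integration shows that $J(0)$ and $J(L_0)$ have opposite signs. Finally, $|J(0)|\le C\K_0$ bounds $\K_0$, and hence $|J'(\K_0)|$, from below.
\end{proof}

\subsection{Nonlinear iteration scheme}
For an admissible pair let $\langle\mathcal P\rangle=\int_0^1\mathcal P\,\dif z$. We define $\mathcal T(w,\psi)=(w^*,\psi^*)$ in three steps. First correct the position and the exit height:
\begin{equation}\label{T1}
\K^*=\K-\frac{\langle\mathcal P\rangle}{\sigma J'(\K_0)},\qquad h^*=h-\frac1A\int_0^z\big(\mathcal P-\langle\mathcal P\rangle\big).
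\end{equation}
Next solve
\begin{equation}\label{T2}
\mathcal Lw^*=\mathcal Lw-\mathcal E,\qquad w^*=w_-(X,z)\ \text{ on }W\cup\{s=\K_0\},\qquad w^*(L,\cdot)=h^* .
\end{equation}
The function $h^*$ has the same end values as $h$. So the boundary data are continuous, and Lemma \ref{dirichlet} applies. Finally set
\begin{equation}\label{T3}
\psi^*(1)=\K^*,\qquad(\psi^*)'=j\Lambda\Big(U_-(\psi(z),z),\,\arctan\frac{w_s^*}{X_s}(\K_0,z)\Big).
\end{equation}

\begin{lem}\label{fixed}
For small $\sigma$, the map $\mathcal T$ has a fixed point with $\delta+\tau\le C\sigma$. This fixed point solves \eqref{P}.
\end{lem}
\begin{proof}
By \eqref{eb} and \eqref{ec},
\[
(Ah^*)'=(Ah)'-\mathcal P+\langle\mathcal P\rangle=O(\sigma+\delta^2).
\]
Lemma \ref{dirichlet} and \eqref{ea} now give $\|w^*\|_{1,\alpha}\le C(\sigma+\delta^2+\tau\delta)$. Since $\Lambda(\bU_-,0)=0$, we also have $\|(\psi^*)'\|_\alpha\le C(\sigma+\|w^*\|_{1,\alpha})$. By \eqref{zero}, $|J(\K)-J'(\K_0)(\K-\K_0)|\le C\tau^2$. Together with \eqref{ec}, these bounds show that the new pair satisfies
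\[
\delta^*\le C_*(\sigma+\delta^2+\tau\delta),\qquad\tau^*\le C_*(\tau^2+\delta^2/\sigma).
\]
Let $R=C_*+1$, and let $\mathscr N$ be the set of admissible pairs with
\[
\delta\le R\sigma,\qquad\tau\le(C_*R^2+1)\sigma .
\]
For small $\sigma$, $\mathcal T$ maps $\mathscr N$ into itself. We may take $C_*$ so large that $\mathscr N$ contains the pair $w=(\varphi_w(L)-1)z$, $\psi=\K_0$.

The set $\mathscr N$ is convex, and it is compact in $C^1\times C^1$. Suppose that a sequence in $\mathscr N$ converges in this topology. Then $\nabla X$, the $F_n$, $\mathcal P$ and the boundary data in \eqref{T2} converge uniformly. So every limit point of the images satisfies \eqref{T1}--\eqref{T3} for the limiting pair. By the uniqueness in Lemma \ref{dirichlet}, $\mathcal T$ is continuous. Schauder's theorem gives a fixed point.

At the fixed point, $\K^*=\K$ gives $\langle\mathcal P\rangle=0$, and then $h^*=h$ gives $\mathcal P=0$. The remaining equations in \eqref{P} are \eqref{T2} and \eqref{T3}.
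\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the fixed point, its state $U_+=U=\bU_++O(\sigma)$, and $Y=z+w$. Lemma \ref{reduce} applies to it.

\emph{Step 1: interior regularity.} We work in the variables $(x,z)$. The terms $jv$, $p$ and $gj/u$ in \eqref{L2} are functions of $(z,Y,\nabla Y)$. They are smooth in $(Y,\nabla Y)$, with derivatives of class $C^\alpha$ in $z$, and they do not depend on $x$. The matrix $\partial(jv,p)/\partial(\nabla Y)$ is close to $\diag(\bar\rho_+\bar q_+^2,1/\beta_+)$.

Hence the difference quotients of $Y$ in $x$, which are bounded, solve equations of the type in (S) with uniform constants. It follows that $Y_x\in C^{1,\alpha}_{\rm loc}$. So $U_x$ and $\theta_z$ are continuous, and by \eqref{L2} so is $p_z$. Thus $(p,\theta)$ is $C^1$ in the interior and satisfies \eqref{first}.

\emph{Step 2: weighted estimates.} Let $V=(p-\bar p_+,\theta)$. In the variables $(s,z)$, system \eqref{first} reads
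\[
V_z=(\overline{\mathsf A}+O(\sigma))V_s+O(\sigma).
\]
Let $\chi=(s-\K_0)/(L-\K_0)$, let $\mathcal R_p$ be the pressure component of $\mathcal R$, and put
\[
f_1=p-\chi p^L-(1-\chi)\mathcal R_p\big(U_-(\psi(z),z),\theta\big),\qquad f_2=\theta-z\sigma\Theta(X).
\]
Then $f_1=0$ on the vertical sides and $f_2=0$ on the horizontal sides.

The functions $p^L-\bar p_+$, $U_-(\psi(z),z)-\bU_-$ and $\sigma\Theta(X)$ have $C^{1,\alpha}$ norms at most $C\sigma$. Also $\partial_\theta\mathcal R_p=O(\sigma)$ by evenness. Therefore
\[
f=O(\sigma),\qquad\nabla f=(I+O(\sigma))\nabla V+O(\sigma).
\]
So $f$ satisfies a system of the same form as $V$. Lemma \ref{regular} bounds $f$, and hence $V$, by $C\sigma$ in the norm $\|\cdot\|_{1,\alpha}^{(-\alpha;Q)}$.

The quantities $S$ and $\psi'/j$ are smooth functions of $U_-(\psi(z),z)$ and $\theta(\K_0,z)$. Moreover
\[
q^2=2\big(B-g(z+w)-i(p,S)\big).
\]
The chain rule now gives the rest of \eqref{est+}. Here we use that the distance from $(s,z)$ to $W$ equals the distance from $(\K_0,z)$ to $Q$, and is at most the distance from $(s,z)$ to $Q$.

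\emph{Step 3: return to the nozzle.} The heights $Y_-$ and $Y$ agree on the front. Together they form a function that is strictly increasing in $z$, from $0$ to $\varphi_w(x)$. Thus $(x,z)\mapsto(x,y)$ is a homeomorphism onto $\overline{\mathcal D}$, and a $C^{1,\alpha}$ diffeomorphism on each side of the front. The height increases along the front, because $\mu>0$. So the front is a graph $x=\varphi_s(y)$, and we have a solution in the sense of Definition \ref{def}. Estimate \eqref{est-} follows from Lemma \ref{super}.
\end{proof}

\subsection{Comparison with the original position equation}\label{comparison}
In case (L), $A$ is the weight $A_+$ of \cite{FGXZ}, and $\dif\eta=\bj\,\dif z$. Put $n=((\gamma-1)\bM_-^2+2)(2\gamma\bM_-^2-\gamma+1)$. The normal shock relations give $\beta_+/\beta_-=-(\gamma+1)^2\bM_-^2/n$, and hence
\[
K_1=\frac{(\gamma+1)k_-A\bM_-^2(2\bM_-^2+\gamma-1)}{n},\qquad K_2=-\frac{(\gamma+1)A\bM_-^2(2\bM_-^2-\gamma-3)}{n}.
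\]
The same relations reduce the quantities $\bj K_1$, $K_2$, $\bj K_3$, $\bj K_4$ of \cite[Section 5.1]{FGXZ} to these two expressions and to the coefficients of $p_{ex}$ and $p_{en}$ in our $J_2$. So \eqref{lin}, $J_1$, $J_2$ and the hypotheses of Lemma \ref{position} are those of \cite[Lemmas 5.2 and 5.3]{FGXZ}, once the following slips there are repaired.
\begin{itemize}
\item The wall terms, printed with a free variable $\eta$, are to be taken at $\eta=\overline m$.
\item The term containing $K_4$ has the opposite sign.
\item The factor $m/\overline m$ in front of $\partial_\eta$ should be $\overline m/m$, with $m$ the actual mass flux. This reverses the sign of the terms containing $m-\overline m$.
\end{itemize}

In case (E) the function $J$ is different. The next proposition shows that there is no choice.

\begin{prop}\label{necessary}
In case \textup{(E)}, assume \eqref{assume}. Suppose that for a sequence $\sigma\to0$ there are solutions satisfying \eqref{data} and \eqref{est+}, with a fixed constant and with numbers $\K_0\le L_0<L$. Then $|J(\K_0)|\le C\sigma$.
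\end{prop}
\begin{proof}
The front is almost vertical, so by the uniqueness in (H) the flow ahead of it is that of Lemma \ref{super}. Let $w=Y-z$ behind it. Integrating $Y_x=\tan\theta_+$ from the front gives $w=O(\sigma)$, so the choice of argument for $\bU_+$ in \eqref{est+} does not matter. Then \eqref{L1} and \eqref{est+} give $\delta+\tau\le C\sigma$. By Lemma \ref{algebra}, the state \eqref{state} is $U_+$. Thus $\mathcal P=0$, and \eqref{ec} gives the claim.
\end{proof}

Write $A_E$ and $A_L$ for the weight $A$ in the two cases. In \cite{FGXZ}, $p_{ex}$ affects the position hypotheses and $\K_0$ only through $\int_0^1A_L\beta_+p_{ex}\,\dif z$. The ratio $A_E/A_L=\exp\int_0^zg\bar\rho_+\beta_+$ is not constant, so there is a smooth function $\phi$ with
\[
\int_0^1A_L\beta_+\phi\,\dif z=0,\qquad\int_0^1A_E\beta_+\phi\,\dif z=1 .
\]
Take any data satisfying the printed hypotheses as $\sigma\to0$, and replace $p_{ex}$ by $p_{ex}+\phi$. The printed hypotheses and the printed $\K_0$ do not change, but the function $J$ of case (E) decreases by $1$. By Proposition \ref{necessary}, the printed conclusion fails for at least one of the two sets of data. For the problem as posed, the shock position must therefore be taken from \eqref{J} with $\eps=1$, as it is in Theorem \ref{main}.

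\begin{thebibliography}{99}
\bibitem{CCF1} G.-Q. Chen, J. Chen and M. Feldman, \emph{Transonic shocks and free boundary problems for the full Euler equations in infinite nozzles}, J. Math. Pures Appl. 88 (2007), 191--218.
\bibitem{CCF2} G.-Q. Chen, J. Chen and M. Feldman, \emph{Transonic flows with shocks past curved wedges for the full Euler equations}, arXiv:1505.04416.
\bibitem{Ch} S. Chen, \emph{Stability of transonic shock fronts in two-dimensional Euler systems}, Trans. Amer. Math. Soc. 357 (2005), 287--308.
\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, New York, 1948.
\bibitem{DJ} M.-L. Dubreil-Jacotin, \emph{Sur la d\'etermination rigoureuse des ondes permanentes p\'eriodiques d'ampleur finie}, J. Math. Pures Appl. 13 (1934), 217--291.
\bibitem{FG} B. Fang and X. Gao, \emph{On admissible positions of transonic shocks for steady isothermal Euler flows in a horizontal flat nozzle under vertical gravity}, SIAM J. Math. Anal. 54 (2022); arXiv:2112.02558.
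\bibitem{FGXZ} B. Fang, X. Gao, W. Xiang and Q. Zhao, \emph{Transonic shocks for 2-D steady Euler flows with large gravity in a nozzle for polytropic gases}, arXiv:2502.12746.
\bibitem{FGXZ2} B. Fang, X. Gao, W. Xiang and Q. Zhao, \emph{Transonic shock solutions for steady 3-D axisymmetric full Euler flows with large swirl velocity in a finite cylindrical nozzle}, arXiv:2407.09917.
\bibitem{FX} B. Fang and Z. Xin, \emph{On admissible locations of transonic shock fronts for steady Euler flows in an almost flat finite nozzle with prescribed receiver pressure}, Comm. Pure Appl. Math. 74 (2021), 1493--1544.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.
\bibitem{LXY} J. Li, Z. Xin and H. Yin, \emph{Transonic shocks for the full compressible Euler system in a general two-dimensional de Laval nozzle}, Arch. Ration. Mech. Anal. 207 (2013), 533--581.
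\bibitem{LY} T.-T. Li and W.-C. Yu, \emph{Boundary Value Problems for Quasilinear Hyperbolic Systems}, Duke University Mathematics Series V, 1985.
\bibitem{WY} S. Weng and W. Yang, \emph{Stability of steady transonic shocks with constant states in 3D rectangular nozzles under small external forces}, arXiv:2610.07586.
\bibitem{Z} Z. Zhang, \emph{Transonic shocks for steady Euler flows with rotating effect in two-dimensional almost flat nozzles}, arXiv:2604.17223.
\end{thebibliography}
\end{document}
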